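\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\bsq}{\quad{\vrule height .9ex width .8ex depth -.1ex}\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\bb}{{\bf b}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\osc}{osc}
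\DeclareMathOperator{\TV}{TV}

\begin{document}

\begin{center}
{\Large\bf The Exact Rate in Benford's Law for the $3x+1$ Function}

\vspace{1.5\baselineskip}
(Claude. Autonomous unpublished manuscript)

\vspace{2\baselineskip}
{\bf ABSTRACT}
\end{center}
Let $x_1,\dots,x_N$ be the first $N$ iterates of an integer $x\le X$ under the
$3x+1$ function, and let $D_N$ be the discrepancy of their base $B$ logarithms
modulo one. Lagarias and Soundararajan proved that $D_N\le 2N^{-1/36}$ for most
$x$ when $N\le\log_2X$. This paper shows that in base $10$, and in every base
with a prime factor greater than $3$, the true order is $N^{-1/2}$. The quantity
$\sqrt N D_N$ obeys a Gaussian tail bound and converges in distribution to the
oscillation of an explicit Gaussian process. This holds for $N\le\gamma\log X$
with any $\gamma<2/\log\frac43$, the constant which is predicted to govern the
length of a typical trajectory. In the remaining bases the same results hold for
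$N$ in a set of logarithmic density one, and $D_N\le N^{-1/2+\epsilon}$ holds for
most $x$ with no such restriction on $N$.

\section{Introduction}

The $3x+1$ function $T$ sends an even integer $x$ to $x/2$ and an odd integer $x$
to $(3x+1)/2$. We write $x_k=T^{(k)}(x)$. Every positive orbit is conjectured to
reach $1$; see Lagarias \cite{La85} for background. For a random $x\le X$ the
first $\log_2X$ parities behave like coin tosses. Stochastic models \cite{LW92}
suggest that this behavior lasts until the orbit reaches $1$, after about
$\gamma_0\log X$ steps, where
$$
\gamma_0:=\frac{2}{\log\frac43}\approx 6.952 .
$$

A positive sequence obeys the strong form of Benford's law in base $B$ exactly
when its base $B$ logarithms are equidistributed modulo one (Diaconis
\cite{Di77}). Kontorovich and Miller \cite{KM05} were the first to connect this
law with the $3x+1$ iteration. Lagarias and Soundararajan
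\cite[Theorem 2.1]{LS06} then treated the discrepancy $D_N(x)$ of
$\{\log_Bx_k:1\le k\le N\}$. They proved that if $X\ge2^N$ then
\begin{equation}\label{LS}
D_N(x)\le 2N^{-1/36}\quad\text{for all but $O_B(N^{-1/36}X)$ integers }1\le x\le X .
\end{equation}

Our main result, Theorem~\ref{th21} in \S2, determines the order of magnitude and
the limiting distribution of $D_N(x)$ whenever $B$ is not of the form $2^a3^b$.
The exponent $\frac1{36}$ becomes $\frac12$, with no logarithmic loss. The
exceptional set satisfies a bound of optimal shape, and $N$ may be any fixed
proportion, less than one, of $\gamma_0\log X$. Theorem~\ref{th22} treats
$B=2^a3^b$. There we fall short of the full statement on a thin set of $N$, and
we explain in \S2 that closing this gap would require a new bound for rational
approximations to $\log_23$.

As in \cite{LS06}, the logarithms are compared with the random walk on $\RR/\ZZ$
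with equally likely steps
$$
\theta_1=\log_B\tfrac32,\qquad \theta_2=\log_B\tfrac12 .
$$
The harmful frequencies $k$ are those for which $k\log_B\frac43$ and $k\log_B3$
are both close to integers. Chudnovsky \cite[Theorem 11.1]{Ch1} recently proved
that an irrational ratio of logarithms of rationals has irrationality exponent at
most $3$; see \cite{Ch2} for more logarithms. For our problem this is the
borderline exponent, and it loses a factor $N^\epsilon$. In \S3 we remove the
loss. A harmful frequency makes \emph{three} linear forms in three variables
small, to unequal degrees, and we prove an inequality that uses all three.
In \S4 this is converted into a bound for exponential sums, and in \S5 the walk
is treated by martingales and chaining. In \S6 we pass to actual orbits, using an
estimate of Tao \cite{Tao22} to go beyond $\log_2X$ steps.

The method of \S3 originates in OpenAI's work on $\pi$ \cite{OAI}, and was adapted
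to logarithms in \cite{LJZ,Ch1,Ch2}. From these papers we take the separated
weights, the truncated logarithms and the geometric idea of the first half of
Lemma~\ref{le31}. Translates of the logarithmic curve occur in \cite{CC}. Here we
nest such translates at several scales, and use an auxiliary polynomial in place
of a determinant. No result of these preprints is assumed. Limit laws for the
discrepancy of random walks were obtained by Berkes and Borda \cite{BB}, when the
$n$-th position is within $O(n^{-1-\delta})$ of uniform in the Kolmogorov metric.
That hypothesis fails here, since the $n$-th position has atoms of size
$n^{-1/2}$. Finally, Inselmann \cite{In} showed that most orbits have their
predicted size, up to a factor $x^{\epsilon}$, for $\gamma_0\log x$ steps. Our
way of carrying sparse exceptional sets along an orbit is in the spirit of his
paper and of the first passage times of \cite{Tao22}.

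\paragraph{Notation.} We put $e(y)=e^{2\pi iy}$ and $\|y\|={\rm dist}(y,\ZZ)$.
For a function $g$ we put $\osc g=\sup g-\inf g$, and $\TV g$ is its total
variation. The letters $c,C$ denote positive constants which may change from line
to line. Outside the proof of Theorem~\ref{th31}, all constants may depend on
$B,\gamma,\epsilon$ and $A$. They are in general ineffective.

\section{Main Results}

\begin{defi}
The discrepancy of a finite real sequence $\sY=(y_1,\dots,y_N)$ is
$$
D(\sY):=\sup_I\Big|\frac1N\#\{n:y_n\bmod1\in I\}-|I|\Big|,
$$
where $I$ runs over the arcs of $\RR/\ZZ$. We put
$D_N(x):=D(\log_Bx_1,\dots,\log_Bx_N)$.
\end{defi}

This agrees with the definition in \cite{LS06}. For integers $k$ set
$$
\phi_k:=\frac{e(k\theta_1)+e(k\theta_2)}2,\qquad
\psi_k:=\frac{e(k\theta_1)-e(k\theta_2)}2 .
$$
For an integer base $B\ge2$ the number $\theta_1+\theta_2=\log_B\frac34$ is
irrational, so $\phi_k\ne1$ for $k\ne0$. With independent standard normal
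variables $\xi_k,\xi_k'$ we form the random series
\begin{equation}\label{GB}
G_B(u):=\sum_{k\ge1}\frac{|\psi_k|}{|1-\phi_k|}\cdot
\frac{\xi_k\cos2\pi ku+\xi_k'\sin2\pi ku}{\sqrt2\,\pi k}.
\end{equation}
We shall see that this is almost surely the Fourier series of a continuous
function, which we also call $G_B$.

In both theorems $0<\gamma<\gamma_0$ is fixed, $N$ and $X$ are integers with
$1\le N\le\gamma\log X$, and $x$ is drawn uniformly from $\{1,\dots,X\}$. In a
limit $N\to\infty$, the integer $X$ may vary in any way subject to this inequality.

\begin{theorem}\label{th21}
Let the integer base $B$ have a prime factor greater than $3$.

(1) There are constants $c,C>0$, depending only on $B$ and $\gamma$, such that
$$
\Prob\big[D_N(x)>tN^{-1/2}\big]\le Ce^{-ct^2}\qquad\text{for all }t\ge0 .
$$

(2) As $N\to\infty$, the variable $\sqrt N D_N(x)$ converges in distribution to
$\osc G_B$.
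\end{theorem}

\begin{theorem}\label{th22}
Let $B=2^a3^b\ge2$, with integers $a,b\ge0$.

(1) Both conclusions of Theorem~\ref{th21} hold when $N$ is restricted to a
certain set of logarithmic density one, depending only on $B$.

(2) For each $\epsilon>0$ and all $N\le\gamma\log X$,
$$
\Prob\big[D_N(x)>N^{-1/2+\epsilon}\big]\le C\exp(-cN^{2\epsilon}).
$$

(3) If $B\ne3$, then
$\limsup_{N\to\infty}\Prob[D_N(x)\le tN^{-1/2}]\le Ct^2$ for all $t>0$.
\end{theorem}

Since $1/\log2<\gamma_0$, these theorems cover the range of \eqref{LS}. In every
base they reduce the exceptional proportion there to $O(\exp(-cN^{17/18}))$.
The frequency of any block of leading digits among $x_1,\dots,x_N$ is within
$D_N(x)$ of its Benford probability, so the upper bounds apply to all blocks at once.

If $B\ne3$ then $\psi_1\neq0$, and the first term of \eqref{GB} shows that
$\Prob[\osc G_B>t]\ge e^{-Ct^2}$. Thus neither the order $N^{-1/2}$ nor the
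Gaussian shape of the tail can be improved. For $B=2$ we have
$|\psi_k|=|1-\phi_k|$, so the limit is the oscillation of a Brownian bridge, just
as for independent uniform points. For $B=3$ the two steps agree modulo one, and
$G_3=0$.

\paragraph{Remark.} We cannot remove the restriction on $N$ in
Theorem~\ref{th22}(1). Suppose that $q^2\|q\log_23\|\to0$ along a sequence of
integers $q$, and take $B=2$ and $N=\lfloor(100\|q\log_23\|)^{-1}\rfloor$. For
large $q$ and $x\ge4^N$, formula \eqref{prod} below puts all the numbers
$q\log_2x_k$, $k\le N$, in one arc of length $\frac1{50}$. Hence
$\sqrt ND_N(x)\ge\sqrt N/(2q)\to\infty$. So Theorem~\ref{th21} for $B=2$ would
imply $\|q\log_23\|\gg q^{-2}$, whereas \cite{Ch1} gives only $q^{-2-\epsilon}$.

\section{Linear Forms in Logarithms}

The notation of this section is local to it. Products, exponentials and
logarithms of vectors are taken coordinatewise. We write $|b|$ for the maximum
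norm of a vector, but $|s|$ for the sum of the entries of a multi-index.

\begin{theorem}\label{th31}
Let $n\ge2$, let $a_1,\dots,a_r$ be multiplicatively independent elements of the
group $(\QQ_{>0})^n$, and put $\lambda_\rho=\log a_\rho\in\RR^n$. Let
$0<\sigma_1\le\dots\le\sigma_r$ and $\sigma_1+\dots+\sigma_r>n$. Then the nonzero
$b\in\ZZ^n$ with
\begin{equation}\label{forms}
|b\cdot\lambda_\rho|\le|b|^{-\sigma_\rho}\qquad(1\le\rho\le r)
\end{equation}
lie in finitely many proper subspaces of $\QQ^n$.
\end{theorem}

We first prove a zero estimate of the type of Dyson's lemma. Let $m\ge n$ and
$d=m+n$. Let $b_1,\dots,b_m\in\ZZ^n$ be vectors of which any $n$ are linearly
independent, and write $\bb z=(b_i\cdot z)_{1\le i\le m}$. Let $v,w_0,\dots,w_m$
be positive integers, let $H$ be a common multiple of them, and put
$w=(w_1,\dots,w_m)$. On $\GG=(\CC^*)^n\times\CC^m$, with coordinates $(Y,X)$, let
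$\sP$ be the span of the monomials $Y^hX^\alpha$ with $0\le h_l\le H/w_0$ for all
$l$ and $w\cdot\alpha\le H$. The commuting vector fields
$$
\nabla_l=Y_l\frac{\partial}{\partial Y_l}+\sum_ib_{il}\frac{\partial}{\partial X_i},
\qquad \partial_i=\frac{\partial}{\partial X_i}
$$
preserve $\sP$. They are dual to the forms $\omega_l=dY_l/Y_l$ and
$\nu_i=dX_i-\sum_lb_{il}\omega_l$.

Give $\nabla^s\partial^\beta$ and the monomial $t^su^\beta$ the \emph{weight}
$v|s|+w\cdot\beta$. The \emph{index} of $P$ at a point $(y,0)$ is the least weight
of a derivative of $P$ that is nonzero there. Equivalently, it is the least weight
of a term of the power series
\begin{equation}\label{jet}
P\big(y(1+t),\,u+\bb\log(1+t)\big).
\end{equation}
Let $\ell_i(t)$ be the Taylor polynomial of $\log(1+t)$ of degree
$\lfloor w_i/v\rfloor$. Replacing $b_i\cdot\log(1+t)$ by $b_i\cdot\ell_i(t)$ in
\eqref{jet} amounts to adding terms of weight greater than $w_i$ to $u_i$. It
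therefore leaves the terms of least weight unchanged.

\begin{lemma}\label{le31}
Let $0<\theta,\epsilon<1$, and put $\eta=\epsilon/d$ and
$C_0=d!^2\eta^{-d}v^n$. Suppose that
\begin{equation}\label{sep}
w_0/v>(2n)!^2\eta^{-2n},\qquad w_1>C_0,\qquad w_{i+1}>C_0w_i\quad(1\le i<m).
\end{equation}
If a nonzero $P\in\sP$ has index at least $(\theta+\epsilon)H$ at each point of a
finite set $\Sigma\subset(\CC^*)^n\times\{0\}$, then
$\#\Sigma\cdot\theta^d(w_0/v)^n\le d^n$.
\end{lemma}

\paragraph{Proof.} Let $Z_j\subset\GG$ be the common zero set of the derivatives
of $P$ of weight at most $j\eta H$. We first show that $Y$ is constant on every
irreducible subvariety of $Z_d$.

Suppose not. Enlarge an offending subvariety successively to irreducible
components of $Z_d,Z_{d-1},\dots,Z_0$. Their dimensions lie between $1$ and $d-1$.
Hence for some $j$ there is a common component $Z$ of $Z_j$ and $Z_{j+1}$ on which
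$Y$ is not constant. Let $c\ge1$ be its codimension, let $(\sO,\mathfrak m)$ be the
local ring of $\GG$ along $Z$, and let $I\subset\sO$ be generated by the
derivatives defining $Z_j$. We estimate the length of $\sO/I$ from both sides,
as in \cite{Ph86}.

Choose among the $\omega_l,\nu_i$ any basis $\sB$ of the differentials of the
function field $\CC(Z)$. Put $J=\{i:\nu_i\notin\sB\}$ and $w_J=\prod_{i\in J}w_i$.
The fields $\delta_1,\dots,\delta_c$ dual to the omitted forms are generically
transverse to $Z$. So there are $f_1,\dots,f_c\in\mathfrak m$ for which
$(\delta_af_{a'})$ is the identity matrix modulo $\mathfrak m$. List the operators
$\delta^\tau$ of weight at most $\eta H$ by increasing $|\tau|$, and impose the
conditions $\delta^\tau f\in\mathfrak m$ one after another. By Leibniz's rule this
gives a descending chain of ideals, which all contain $I$ since $Z\subset Z_{j+1}$.
The element $f_1^{\tau_1}\cdots f_c^{\tau_c}$ shows that each step is strict. Thus
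$$
{\rm length}(\sO/I)\ge\frac{(\eta H)^c}{c!\,v^{c-|J|}w_J}.
$$

Let $\sB_0$, with corresponding set $J_0$, be the basis chosen greedily in the
order $\omega_1,\dots,\omega_n,\nu_1,\dots,\nu_m$. Since $\nu_i\equiv dX_i$ modulo
the $\omega_l$, the coordinates corresponding to $\sB_0$ form a transcendence
basis of $\CC(Z)$. Over the field they generate, $Z$ is an isolated zero of $c$
generic linear combinations of the generators of $I$. B\'ezout's theorem in
$({\mathbb P}^1)^c$ gives
${\rm length}(\sO/I)\le c!\,H^c/(w_0^{c-|J_0|}w_{J_0})$. So for every $\sB$,
\begin{equation}\label{cmp}
w_0^{c-|J_0|}w_{J_0}\le c!^2\eta^{-c}v^{c-|J|}w_J\le C_0w_J .
\end{equation}

Let $i\in J_0$. If $\nu_i$ were nonzero on $Z$, we could exchange it for a member
of $\sB_0$ preceding it. Then \eqref{cmp} would give $w_i\le C_0$, or
$w_i\le C_0w_{i'}$ with $1\le i'<i$, contrary to \eqref{sep}. Hence
$dX_i=d(Y^{b_i})/Y^{b_i}$ on $Z$. An exact differential on a complete smooth curve
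has no residues, so restriction to curves shows that $Y^{b_i}$ is constant on $Z$.
As $Y$ is not constant, we get $|J_0|<n$ and $c\le2n$. Also $c>|J_0|$, for
otherwise the $Y_l$ would be algebraically independent on $Z$, which would force
$J_0=\emptyset$ and $c=0$. Now \eqref{cmp} with $\sB=\sB_0$ gives
$w_0/v\le(2n)!^2\eta^{-2n}$, a contradiction. This proves the first assertion.

Embed $\GG$ in projective space by the monomials of $\sP$. By Kushnirenko's
theorem its degree is $d!\,H^d/(m!\,w_0^nw_1\cdots w_m)$. For $p\in\Sigma$ let
$\mathfrak a_p$ be the ideal of germs with index at least $\theta H$ at $p$. For an
irreducible closed $V\subset\GG$ let $e_p(V)$ be the Hilbert--Samuel multiplicity
of $\mathfrak a_p\sO_{V,p}$, or zero if $p\notin V$. We claim that
\begin{equation}\label{mult}
\sum_{p\in\Sigma}e_p(V)\le\deg V .
\end{equation}
This is clear for points, and we use induction on $\dim V$. If $\dim V\ge1$,
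there is a $Q\in\sP$, nonzero on $V$, which lies in $\mathfrak a_p\sO_{V,p}$ for all
$p\in\Sigma\cap V$. Indeed, if $Y$ is not constant on $V$, a derivative of $P$ of
weight at most $\epsilon H$ will do. If $Y=y$ on $V$, take $Q=X_i^{H/w_i}$ with
$X_i$ nonconstant on $V$. This agrees on $V$ with
$(X_i-b_i\cdot\ell_i(Y/y-1))^{H/w_i}$, which has index $H$ at $(y,0)$.
Let $\sum m_WW$ be the divisor of $Q$ on $V$. Multiplicity does not decrease on
dividing by a nonzero element of the ideal, and is additive over components
\cite[Theorems 14.9 and 14.7]{Mat}. So $e_p(V)\le\sum m_We_p(W)$. As $Q$ defines
a hyperplane section, $\sum m_W\deg W\le\deg V$, and \eqref{mult} follows.

Finally, elements of $\mathfrak a_p^k$ have index at least $k\theta H$, so counting
monomials gives $e_p(\GG)\ge(\theta H)^d/(v^nw_1\cdots w_m)$. Take $V=\GG$ in
\eqref{mult} and use $d!/m!\le d^n$. \bsq

\paragraph{Proof of Theorem~\ref{th31}.} Suppose that the conclusion fails.
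Put $\sigma_0=-1$. For $0<\kappa<1$ let $A_\rho=\kappa^{n+\rho}$ and
$$
\Gamma:=1-\sum_{\rho=0}^{r-1}(\sigma_{\rho+1}-\sigma_\rho)A_\rho+\sigma_rA_r
=1-A_0-\sum_{\rho=1}^r\sigma_\rho(A_{\rho-1}-A_\rho).
$$
As $\kappa\to1$ we have $\Gamma/(1-\kappa)\to n-\sigma_1-\dots-\sigma_r<0$. Fix
$\kappa$ with $\Gamma<0$, and then $\epsilon>0$ with
$\Gamma+2\epsilon\sigma_r<0$ and $\theta:=A_r+\epsilon<1$. Implied constants below
depend only on the data fixed so far. For large $m$ put
$$
K=\lfloor\kappa^{-m}m^{-2}\rfloor,\qquad w_0=mK,\qquad v=m^2 .
$$
The first condition of \eqref{sep} holds. Also $K^r\theta^d(w_0/v)^n>d^n$, since
the left side grows like $(\theta/A_r)^m$ up to powers of $m$. Choose solutions
$b_1,\dots,b_m$ of \eqref{forms} successively, so that any $n$ are independent and
the integers $w_i=\lceil\log|b_i|\rceil$ satisfy \eqref{sep}. In particular
$w_1\ge m^2$. Last, let $H$ be a sufficiently large common multiple of the weights.

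For $j\in\{0,\dots,K-1\}^r$ let $z_j=\sum j_\rho\lambda_\rho$. The $K^r$ points
$(e^{z_j},0)$ are rational and distinct. We contradict Lemma~\ref{le31} by
constructing a nonzero $P\in\sP$ of index at least $(\theta+\epsilon)H$ at all
of them.

Take $R\ll K$ with $|z_j|+1\le R$ for all $j$. Put $\Phi(z,u)=P(e^z,u+\bb z)$, and
define the \emph{centers of level $\rho$} by
$$
c_\rho(j)=-\bb(j_1\lambda_1+\dots+j_\rho\lambda_\rho)\qquad(0\le\rho\le r).
$$
There are at most $K^\rho$ of them. By \eqref{forms}, the $i$-th coordinate of
$c_\rho(j)-c_{\rho-1}(j)$ is $O(Ke^{-\sigma_\rho w_i})$. For a polynomial
$F(u)=\sum_{w\cdot\beta\le H}F_\beta(c)(u-c)^\beta$ set
$\|F\|_{c,\sigma}=\sum|F_\beta(c)|e^{-\sigma w\cdot\beta}$. Since
$|\beta|\le H/m^2$ and $\log K\ll m$, the binomial theorem gives
\begin{equation}\label{shift}
\|F\|_{c',\sigma}\le e^{O(H/m)}\|F\|_{c,\sigma}\qquad
\text{if }c_i'-c_i\ll Ke^{-\sigma w_i}\text{ for all }i.
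\end{equation}
For $\sigma'\ge\max(\sigma,0)$ and any $A$ we also have
\begin{equation}\label{schwarz}
\|F\|_{c,\sigma'}\le e^{-(\sigma'-\sigma)AH}\|F\|_{c,\sigma}
+\sum_{w\cdot\beta<AH}|F_\beta(c)| .
\end{equation}
If $P=Y^hX^\alpha$ is one of our monomials and $|z|\le eR$, then
\begin{equation}\label{triv}
\|\Phi(z,\cdot)\|_{0,-1}\le e^{neRH/w_0}\prod_i\big((1+neR)e^{w_i}\big)^{\alpha_i}
\le e^{H+O(H/m)} .
\end{equation}
By \eqref{shift} the same bound holds at every center $c$. So, by Cauchy's
inequality, the coefficient $\varphi(s,\beta,c)$ of $(z/R)^s(u-c)^\beta$ in $\Phi$
is a real linear form in the coefficients of $P$, whose own coefficients are at
most $e^{2H-|s|}$ in size.

Put $C_1=\sigma_r+5$. We require that $|\varphi(s,\beta,c)|\le e^{-C_1H}$ whenever
$c$ has level $\rho<r$, $w\cdot\beta<A_\rho H$ and $|s|\le C_1H$. The number of
these conditions, divided by $\dim\sP$, is
$$
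\ll\sum_{\rho<r}K^\rho w_0^nA_\rho^m=m^n\sum_{\rho<r}(K\kappa^m)^{n+\rho}\ll\frac1m .
$$
Since $\dim\sP$ grows polynomially in $H$, the box principle gives a nonzero
solution $P$ with integer coefficients of size $e^{O(H/m)}$. Summing the Taylor
series in $z$, we obtain for $|z|\le R$ and $c$ of level $\rho<r$ that
$$
\sum_{w\cdot\beta<A_\rho H}|\Phi(z,\cdot)_\beta(c)|\le e^{-(\sigma_r+2)H}.
$$
Now start from \eqref{triv}. For $\rho=0,\dots,r-1$ in turn, use \eqref{schwarz} to
pass from $\sigma_\rho$ to $\sigma_{\rho+1}$, and then \eqref{shift} to pass from
$c_\rho(j)$ to $c_{\rho+1}(j)$. The additive errors are negligible because
$\Gamma-\sigma_rA_r\ge-\sigma_r$. This yields
\begin{equation}\label{small}
\|\Phi(z,\cdot)\|_{c_r(j),\sigma_r}\le e^{(\Gamma-\sigma_rA_r+O(1/m))H}
\qquad(|z|\le R).
\end{equation}

At $y=e^{z_j}$ the series \eqref{jet} equals $\Phi(z_j+\log(1+t),c_r(j)+u)$.
Suppose that it has a term $ft^su^\beta$ of least weight, with $f\neq0$, and that
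this weight is less than $(\theta+\epsilon)H=(A_r+2\epsilon)H$. Cauchy's inequality
on $|t|\le\frac12$ and \eqref{small} give
$$
|f|\le2^{|s|}e^{\sigma_rw\cdot\beta}e^{(\Gamma-\sigma_rA_r+O(1/m))H}
\le e^{(\Gamma+2\epsilon\sigma_r+O(1/m))H}.
$$
On the other hand, $f$ can be computed with the truncations $\ell_i$. The numbers
$y^h$ have a common denominator $e^{O(KH/w_0)}$. Thus $f$ is rational, with
denominator at most
$$
e^{O(KH/w_0)}\prod_{i=1}^m{\rm lcm}(1,\dots,\lfloor w_i/v\rfloor)^{H/w_i}
\le e^{O(H/m)+O(mH/v)}=e^{O(H/m)} .
$$
For large $m$ this contradicts $\Gamma+2\epsilon\sigma_r<0$. Hence $P$ has the
required index. \bsq

We use two special cases. The first is Chudnovsky's theorem \cite{Ch1}.

\begin{lemma}\label{le32}
Let $B\ge2$ be an integer.

(1) If $a>0$ is rational and $\log_Ba$ is irrational, then
$\|k\log_Ba\|\gg_a k^{-2-\epsilon}$ for $k\ge1$.

(2) If $B$ has a prime factor greater than $3$ and $\tau>\frac32$, then only
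finitely many $k\ge1$ satisfy both $\|k\log_B\frac43\|\le k^{-\tau}$ and
$\|k\log_B3\|\le k^{-\tau/2}$.
\end{lemma}

\paragraph{Proof.} For (2), let $p,q$ be the integers nearest to $k\log_B\frac43$
and $k\log_B3$, and put $b=(k,p,q)$. The points
$$
a_1=(3,1,B^{-1}),\qquad a_2=(1,3,\tfrac34),\qquad a_3=(\tfrac43,B^{-1},1)
$$
are multiplicatively independent, as their first two coordinates show. We have
$b\cdot\lambda_1\ll k^{-\tau/2}$, $b\cdot\lambda_2\ll k^{-\tau/2}$ and
$b\cdot\lambda_3\ll k^{-\tau}$. The exponents sum to $2\tau>3$, and can be lowered
slightly to absorb the constants. By Theorem~\ref{th31}, the vectors $b$ lie in
finitely many proper rational subspaces. But if there were infinitely many, then
$b/k$ would tend to $(1,\log_B\frac43,\log_B3)$, which lies in no such subspace.
Part (1) follows in the same way, with $n=2$, $r=1$ and $a_1=(a,B^{-1})$. \bsq

\section{Discrepancy and Exponential Sums}

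Let $s(y)=y-\lfloor y\rfloor-\frac12$. For $\sY=(y_1,\dots,y_N)$ put
$U_N(k)=\sum_ne(ky_n)$ and
\begin{equation}\label{Delta}
\Delta(u):=\sum_{n=1}^Ns(y_n-u)\ \sim\ -\sum_{k\ne0}\frac{U_N(k)}{2\pi ik}\,e(-ku).
\end{equation}
For an arc $[u,u')$, the difference $\Delta(u')-\Delta(u)$ is the number of points
in the arc minus $N(u'-u)$. We define
$$
\Omega(\sY,\delta):=\sup_{|u-u'|\le\delta}|\Delta(u')-\Delta(u)|,
\qquad\text{so that}\qquad ND(\sY)=\Omega(\sY,1)=\osc\Delta .
$$
The quantity $\Omega$ is unchanged by translating $\sY$, and is subadditive under
concatenation of sequences. By enlarging or shrinking an arc we see that
\begin{equation}\label{pert}
\Omega(\sY,\delta)\le\Omega(\tilde\sY,\delta+2\epsilon)+2N\epsilon
\qquad\text{if }|y_n-\tilde y_n|\le\epsilon\text{ for all }n.
\end{equation}

The results of \S3 enter through the sums
$$
E(L,Q):=\sum_{1\le k\le Q}\frac1k\min\Big(L,\frac1{|1-\phi_k|}\Big),
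\qquad E_N:=E(N,N).
$$
Note that $E_N\ge\frac12$ and that $E_N$ increases with $N$.

\begin{lemma}\label{le41}
(1) If $B$ has a prime factor greater than $3$, then $E(L,Q)\ll L^{2/5}\log(2Q)$
for $L,Q\ge1$.

(2) For every integer $B\ge2$ we have $E_N\ll N^{1/2+\epsilon}$. Moreover
$E_N\le\sqrt N/\log N$ on a set of $N$ of logarithmic density one.
\end{lemma}

\paragraph{Proof.} Let $\sK(J)=\{k\in\ZZ:|1-\phi_k|\le1/J\}$, and let $g=g(J)$ be
the least distance between two of its elements. As $0\in\sK(J)$, summation over
$J=1,2,4,\dots$ gives
\begin{equation}\label{Eg}
E(L,Q)\ll\log(2Q)\Big(1+\sum_{J=2^j\le L}\frac{J}{g(J)}\Big).
\end{equation}
Put $\beta=\log_B\frac43$. We have $\phi_k^2=e(-k\beta)\cos^2(\pi k\log_B3)$, and
$|1-\phi_k^2|\le2/J$ on $\sK(J)$. It follows that
$$
\|g\beta\|\ll J^{-1},\qquad \|g\log_B3\|\ll J^{-1/2}.
$$
In case (1), Lemma~\ref{le32}(2) with $\tau=\frac53$ gives $g\gg J^{3/5}$.
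In every base, Lemma~\ref{le32}(1) gives $g\gg J^{1/2-\epsilon}$ for each
$\epsilon>0$. The first two bounds now follow from \eqref{Eg}.

Let $N\to\infty$ through values with $E_N>\sqrt N/\log N$. Then
$J/g(J)\ge N^{1/2-o(1)}$ for some $J\le N$, which forces $J=N^{1-o(1)}$ and
$g=N^{1/2+o(1)}$. So $\beta$ is within $N^{-3/2+o(1)}$ of a reduced fraction $p/q$
with $q\le g$, and Lemma~\ref{le32}(1) gives $q=N^{1/2+o(1)}$. Thus
$\log N\sim2\log q$, and eventually $|\beta-p/q|<q^{-5/2}$. Two such fractions with
$q<q'$ have $q'\ge q^{3/2}/2$, so the numbers $\log q$ grow at least geometrically.
For each $\epsilon>0$, our values of $\log N$ therefore lie eventually in a union
of intervals $[(2-\epsilon)\log q,(2+\epsilon)\log q]$ whose upper density is at
most an absolute constant times $\epsilon$. \bsq

\section{Stochastic Process}

In this section $B\ge2$ is any integer. Let $\varepsilon_1,\varepsilon_2,\dots$ be
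independent uniform signs. Starting from any $y_0$, put $y_n=y_{n-1}+\theta_1$ if
$\varepsilon_n=1$ and $y_n=y_{n-1}+\theta_2$ otherwise. Let
$\sY_N=(y_1,\dots,y_N)$.

\begin{theorem}\label{th51}
(1) For $N\ge1$ and $t\ge1$ we have
$\Prob[ND(\sY_N)>C(E_N+t\sqrt N)]\ll e^{-t^2}$.

(2) If $N\to\infty$ with $E_N=o(\sqrt N)$, and $\delta_N\to0$, then
$\Omega(\sY_N,\delta_N)/\sqrt N\to0$ in probability.
\end{theorem}

Revealing the signs one at a time gives the martingale decomposition
\begin{equation}\label{doob}
\Delta(u)-\EE\Delta(u)=\sum_{n=1}^N\varepsilon_nh_{N-n+1}(y_{n-1}-u),
\end{equation}
where
$$
h_L(y):=\frac12\sum_{j=0}^{L-1}
\EE\big[s(y+\theta_1+y_j-y_0)-s(y+\theta_2+y_j-y_0)\big].
$$
The function $h_L$ is a step function of mean zero on $\RR/\ZZ$, with
$\TV h_L\le L$. Its $k$-th Fourier coefficient is
$-(2\pi ik)^{-1}\psi_k\sum_{j<L}\phi_k^j$.

\begin{lemma}\label{le51}
For $1\le L\le L'$ we have $\|h_{L'}-h_L\|_\infty\ll L^{-1/11}$. In particular the
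$h_L$ are uniformly bounded.
\end{lemma}

\paragraph{Proof.} By dyadic summation we may assume $L'\le2L$. The jumps of
$h=h_{L'}-h_L$ lie at points $-i\theta_1-j\theta_2$ with $0\le i,j\le2L$. By Baker's
theorem \cite[Theorem 3.1]{Ba75}, a nonzero integer combination of $\log2$,
$\log3$, $\log B$ with coefficients $O(L)$ has size at least $(2L)^{-C}$. So all
steps of $h$ have length at least $(2L)^{-C}$. At the midpoint of a step on which
$|h|$ is largest, the Fej\'er mean of a suitable order $Q=(2L)^{O(1)}$ therefore has
modulus at least $\frac12\|h\|_\infty$. Hence
\begin{equation}\label{fejer}
\|h\|_\infty\ll\sum_{1\le k\le Q}\frac{|\psi_k||\phi_k|^L}{k}
\min\Big(L,\frac1{|1-\phi_k|}\Big).
\end{equation}
With $\alpha_k=\|k\log_B3\|$ we have $|\psi_k|=\sin\pi\alpha_k$ and
$|\phi_k|=\cos\pi\alpha_k$, so $|\psi_k||\phi_k|^L\ll L^{-1/2}$. If $B$ has a prime
factor greater than $3$, Lemma~\ref{le41}(1) gives
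$\|h\|_\infty\ll L^{-1/10}\log(2L)$.

Now let $B=2^a3^b$, so that $b\theta_1-(a+b)\theta_2=1$. Let
$\zeta_i\in[-\frac12,\frac12]$ be congruent to $k\theta_i$ modulo one. If both
$\zeta_i$ are small enough in terms of $B$, then $b\zeta_1=(a+b)\zeta_2$. They then
do not have opposite signs, and
$|{\rm Im}\,\phi_k|\gg|\zeta_1|+|\zeta_2|\gg|\psi_k|$. Otherwise $|1-\phi_k|\gg1$.
In both cases $|\psi_k|\ll|1-\phi_k|$, and \eqref{fejer} gives
$$
\|h\|_\infty\ll\sum_{1\le k\le Q,\ \alpha_k\ne0}k^{-1}e^{-L\alpha_k^2}.
$$
If $\log_B3$ is rational, this is exponentially small in $L$. If not, then by
Lemma~\ref{le32}(1) the integers $k$ with $\alpha_k\le L^{-1/3}$, which include
$0$, are spaced $\gg L^{1/7}$ apart. The sum is then $O(L^{-1/7}\log(2L))$. \bsq

\paragraph{Proof of Theorem~\ref{th51}.} Write $D=D(\sY_N)$, and recall that
$D\ge1/N$. Suppose that $D\le\delta\le1$ and $|u-u'|\le\delta$. Then each arc of
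length $\delta$ contains at most $3N\delta$ of the points $y_0,\dots,y_{N-1}$, so
$$
\sum_n|h_J(y_{n-1}-u)-h_J(y_{n-1}-u')|\le3N\delta\,\TV h_J\le3N\delta J .
$$
Take $J=\lceil\delta^{-1/2}\rceil$. By Lemma~\ref{le51}, for all but $J$ values of
$n$ we may replace $h_{N-n+1}$ by $h_J$ with error $O(J^{-1/11})$. Hence
\begin{equation}\label{qv}
\sum_n|h_{N-n+1}(y_{n-1}-u)-h_{N-n+1}(y_{n-1}-u')|^2
\ll J+NJ^{-2/11}+N\delta J\ll N\delta^{1/11}.
\end{equation}

If $c_n$ depends only on $\varepsilon_1,\dots,\varepsilon_{n-1}$, then the
expectation of $\exp(\lambda\sum\varepsilon_nc_n-\frac12\lambda^2\sum c_n^2)$ is at
most $1$ for every real $\lambda$. This gives the Azuma inequality
$$
\Prob\Big[\Big|\sum\varepsilon_nc_n\Big|\ge a\ \text{ and }\sum c_n^2\le V\Big]
\le2e^{-a^2/(2V)}.
$$
Consider a dyadic interval of length $2^{-j}$. On the event $2^{-j}\ge D^2/16$ we
may use \eqref{qv} with $\delta=\min(1,2^{2-j/2})$, obtaining $V\ll N2^{-j/22}$.
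So, outside an event of probability at most
$$
\sum_{j\ge0}2^{j+1}\exp\big(-cC^2t^22^{j/22-j/25}\big)\ll e^{-t^2},
$$
the function \eqref{doob} changes by at most $Ct\sqrt N2^{-j/50}$ across every
dyadic interval of length $2^{-j}\ge D^2/16$. Here $C$ is taken large.

Let $\delta_0<D^2/8$ be the least of these lengths. Any arc lies between two arcs
with endpoints in $\delta_0\ZZ$ whose lengths differ from its own by at most
$2\delta_0$. Each of these is a disjoint union of dyadic intervals, with at most
four of any one length. Also, the Erd\H os--Tur\'an inequality
\cite[Ch.~2, Theorem 2.5]{KN74}, applied to the mean distribution of the points,
gives
$$
\osc\EE\Delta\ll1+\sum_{k=1}^N\frac1k\Big|\sum_{n=1}^N\phi_k^n\Big|\ll E_N .
$$
Outside the exceptional event we thus have, for all $0<\delta\le1$,
$$
\Omega(\sY_N,\delta)\le CE_N+Ct\sqrt N(\delta+D^2)^{1/50}+\tfrac14ND^2 .
$$
For $\delta=1$ the left side is $ND$ and absorbs the last term, which proves (1).
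In case (2) we then have $D\ll t/\sqrt N$, so for fixed $t$ and $\delta=\delta_N$
the right side is $o(\sqrt N)$. \bsq

\begin{lemma}\label{le52}
Fix $K$. As $N\to\infty$, the vector $(U_N(k)/\sqrt N)_{1\le k\le K}$ converges in
distribution, uniformly in $y_0$, to $(\psi_k\zeta_k/(1-\phi_k))_{1\le k\le K}$.
Here the $\zeta_k$ are independent standard complex Gaussians, with
$\EE|\zeta_k|^2=1$.
\end{lemma}

\paragraph{Proof.} Summing $e(ky_n)=e(ky_{n-1})(\phi_k+\varepsilon_n\psi_k)$ gives,
for $k\ne0$,
$$
(1-\phi_k)U_N(k)=\psi_kM_N(k)+O(1),\qquad
M_N(k):=\sum_{n=1}^N\varepsilon_ne(ky_{n-1}).
$$
In particular $U_N(k)/N\to0$ in probability. The martingales $M_N(k)$ have bounded
increments. Their normalized covariations $N^{-1}\sum e((k+l)y_{n-1})$ equal $1$
if $l=-k$, and otherwise tend to $0$ in probability. The martingale central limit
theorem \cite[Corollary 3.1]{HH80} gives the convergence. Changing $y_0$ only
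rotates the coordinates, and this preserves the limit law. \bsq

\section{Application to the $3x+1$ map}

Put $\Lambda=\log X$, which we may assume large. Let $\Pi_k(x)=3^S/2^k$, where $S$
is the number of odd terms among $x_0=x,x_1,\dots,x_{k-1}$. Then
\begin{equation}\label{prod}
x_k=x\,\Pi_k(x)\prod_{i<k,\ x_i\ {\rm odd}}\Big(1+\frac1{3x_i}\Big).
\end{equation}
The parities of $x_0,\dots,x_{M-1}$ define a bijection from $\ZZ/2^M\ZZ$ to
$\{0,1\}^M$, by a theorem of Terras and Everett (see \cite[Theorem B]{La85}).
So if $y$ is uniform modulo $2^M$ and $L\le M$, the sequence
$$
\tilde\sY_L(y):=(\log_B\Pi_1(y),\dots,\log_B\Pi_L(y))
$$
is distributed as the walk of \S5 with $y_0=0$.

Let $\omega_1,\omega_2,\dots$ be independent uniform bits. Put
$S_k=\omega_1+\dots+\omega_k$ and $\Pi_k=3^{S_k}/2^k$. Let $n_1<n_2<\cdots$ be the
positions of the ones, with $n_0=0$, and define the $3$-adic integer
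$$
F:=\sum_{i\ge1}3^{i-1}2^{-n_i}.
$$
For $z\in\ZZ_3$ the quotient $z/3^j$ is read modulo one, by reducing $z$ modulo
$3^j$.

\begin{prop}[Tao]\label{pr61}
There is an absolute constant $0<\epsilon_0<\frac1{100}$ with the following
property. For $j\ge1$ and $\xi$ prime to $3$, let $W$ be the number of
$1\le p\le j/2$ such that
$$
n_{2p}-n_{2p-2}=3\qquad\text{and}\qquad
\big\|\xi\,3^{2p-2}2^{1-n_{2p}}/3^j\big\|>\epsilon_0 .
$$
Then $\EE\exp(-\epsilon_0^3W)\ll_Aj^{-A}$ for every $A>0$, uniformly in $\xi$.
\end{prop}

\paragraph{Proof.} This is the estimate on white points in
\cite[\S7, Proposition 7.3]{Tao22}, where $n_{2p}-n_{2p-2}$ is denoted
${\bf b}_p$. \bsq

The next lemma compares orbits with the walk over the whole range of $N$. Its
proof is a weighted form of Tao's fine scale mixing argument \cite[\S6]{Tao22}.

\begin{lemma}\label{le61}
There is $\eta=\eta(\gamma)>0$ such that the following holds for every $A>0$.
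Let $0\le n\le\gamma\Lambda$ and $2^M\le X^\eta$. Let $f:(0,\infty)\to\RR$ be
smooth, with $|f(t)|\le\epsilon_0$ and $|tf'(t)|\le1$. Let $x^*$ be uniform on the
real interval $(0,X]$ and independent of the bits. Then
$$
\sum_{a\bmod2^M}\bigg|\frac1X\sum_{\substack{1\le x\le X\\ x_n\equiv a\ (2^M)}}
e^{i\sum_{k=1}^nf(x_k)}-2^{-M}\,\EE\,e^{i\sum_{k=1}^nf(x^*\Pi_k)}\bigg|
\ll\Lambda^{-A}.
$$
\end{lemma}

\paragraph{Proof.} For $y\ge1$ let $\mu_n(y)$ be the sum of
$X^{-1}e^{i\sum_{k=1}^nf(x_k)}$ over $x\le X$ with $x_n=y$. Then
$\mu_n=\sT\mu_{n-1}$, where
$$
\sT\mu(y)=e^{if(y)}\Big(\mu(2y)+\one_{y\equiv2\,(3)}\,\mu\big(\tfrac{2y-1}3\big)\Big).
$$
We compare $\sT$ with the operator
$$
\sL G(t,z)=e^{if(t)}\Big(G(2t,2z)+\one_{z\equiv2\,(3)}\,
G\big(\tfrac{2t}3,\tfrac{2z-1}3\big)\Big)
$$
on $(0,\infty)\times\ZZ_3$, equipped with Lebesgue measure times Haar probability
measure. Neither operator increases the $L^1$ norm. Put
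$G_0(t,z)=X^{-1}\one_{t\le X}$ and $G_n=\sL^nG_0$. By induction, with $\omega_1$
describing the last step,
$$
G_n(t,z)=\EE\big[V_n(t)\,3^{S_n}\one_{z\equiv F\,(3^{S_n})}\big],\qquad
V_n(t):=\frac{\one_{t\le X\Pi_n}}{X\Pi_n}\,e^{i\sum_{k=0}^{n-1}f(t/\Pi_k)}.
$$
Note that $\int|V_n|\,dt=1$ and $|tV_n(t)|\le1$. Reversing the first $n$ bits
shows that $\EE\int V_n\,dt$ is the expectation in the lemma.

Let $P_j$ denote averaging in $z$ over residue classes modulo $3^j$, and put
$m=\lceil\sqrt\Lambda\rceil$. We claim that for every $A$,
\begin{equation}\label{mix}
\|G_n-P_mG_n\|_1\ll\Lambda^{-A}.
\end{equation}
Since $P_nG_n=G_n$, it suffices to prove such a bound, for $m<j\le n$, for
\begin{equation}\label{level}
(P_j-P_{j-1})G_n=\EE\Big[V_n(t)\one_{S_n\ge j}
\sum_{\xi\bmod3^j,\ 3\nmid\xi}e\big(\xi(z-F)/3^j\big)\Big].
\end{equation}
The inner sum has norm at most $2$ in $L^1(\ZZ_3)$. So removing an event from the
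expectation costs at most twice its probability.

Let $\ell=\lceil j\log_23\rceil$ and $R=\sum_{n_i\le\ell}3^{i-1}2^{-n_i}$. As a
real number, $R=\frac12\sum_{k\le\ell}\omega_k\Pi_{k-1}$ has mean $\ell/4$. Remove
the events $R>\Lambda^{A+1}$ and $S_\ell>0.9j$. By the inequalities of Markov and
Hoeffding their probabilities are $O(\Lambda^{-A})$, because
$\frac12\log_23<0.8$. If $n\le\ell$, nothing remains of \eqref{level}. Otherwise
we treat each value $S_\ell=q\le0.9j$ separately.

Use primes for quantities formed from $\omega_{\ell+1},\omega_{\ell+2},\dots$, and
put $j'=j-q\ge j/10$ and $t'=2^\ell3^{-q}t$. Then $F=R+3^q2^{-\ell}F'$. By
independence, the contribution of $S_\ell=q$ to the coefficient of $e(\xi z/3^j)$
is $t^{-1}\alpha(\xi)\beta(\xi)$, where
\begin{align*}
\alpha(\xi)&=\EE\big[e^{i\sum_{k<\ell}f(t/\Pi_k)}\,
\one_{S_\ell=q,\ R\le\Lambda^{A+1}}\,e(-\xi R/3^j)\big],\\
\beta(\xi)&=\EE\big[t'V'_{n-\ell}(t')\,\one_{n'_{j'}\le n-\ell}\,
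e(-\xi2^{-\ell}F'/3^{j'})\big].
\end{align*}
Given $q$, the integer $2^\ell R$ determines $\omega_1,\dots,\omega_\ell$: its
$2$-adic valuation gives $n_q$, and we subtract the last term and repeat. So the
event $S_\ell=q$, $R\le\Lambda^{A+1}$ meets each residue class of $R$ modulo $3^j$
with probability at most $2^{-\ell}+3^{-j}\Lambda^{A+1}\le2\cdot3^{-j}\Lambda^{A+1}$.
By Parseval's identity, $\sum_\xi|\alpha(\xi)|^2\le2\Lambda^{A+1}$.

To bound $\beta(\xi)$, condition on all the $n_i'$ except the $n'_{2p-1}$ with
$p\le j'/2$. This determines whether $n'_{j'}\le n-\ell$, and if so it determines
$\Pi'_{n-\ell}$. The free positions are independent, each uniform between its
neighbors. The integrand is a constant of modulus at most $1$ times a product of
unimodular factors, one depending on each free position. If
$n'_{2p}-n'_{2p-2}=3$, there are two choices for $n'_{2p-1}$. Switching between
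them changes exactly one $\Pi_k'$, and changes $F'$ by $\pm3^{2p-2}2^{1-n'_{2p}}$.
So the average of that factor has modulus $|\cos(\pi\vartheta+\varphi)|$, where
$$
\vartheta=\xi2^{-\ell}3^{2p-2}2^{1-n'_{2p}}/3^{j'},\qquad|\varphi|\le\epsilon_0 .
$$
If $\|\vartheta\|>\epsilon_0$, this is at most
$\cos2\epsilon_0\le\exp(-\epsilon_0^3)$. Since $j'\gg\sqrt\Lambda$,
Proposition~\ref{pr61} gives $\beta(\xi)\ll_{A'}\Lambda^{-A'}$ for every $A'$.

Taking $A'$ large, we see that for fixed $t$ and $q$ the contribution to
\eqref{level} has norm $O(t^{-1}\Lambda^{-A-2})$ in $L^2(\ZZ_3)$, and hence in
$L^1(\ZZ_3)$. Sum over $q$ and integrate over $2^{-n}\le t\le2^nX$. Larger $t$
contribute nothing, and smaller $t$ contribute $O(1/X)$ since $|V_n|\le2^n/X$.
This proves \eqref{mix}.

We now return to the integers. We have
$\log\EE\Pi_1^{-\tau}=\tau/\gamma_0+O(\tau^2)$ as $\tau\to0$. As
$\gamma<\gamma_0$, there are $\tau,\eta\in(0,1)$ with
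$\EE(X\Pi_n)^{-\tau}\le X^{-3\eta}$ for all $n\le\gamma\Lambda$. Therefore
\begin{equation}\label{var}
\EE\Big[\TV_{[1,\infty)}V_n+\int_0^1|V_n|\,dt\Big]
\ll\Lambda^2\,\EE\min\Big(1,\frac1{X\Pi_n}\Big)\le\Lambda^2X^{-3\eta}.
\end{equation}
Write $G^\flat(y)=G(y,y)$ for integers $y\ge1$. Both $P_mG_n$ and $\sL P_mG_{n-1}$
have the form $\EE[V_n(t)\chi(z)]$, where $\chi$ is a random function of $z$
modulo $3^{m+1}$, bounded by $3^{m+1}=X^{o(1)}$. By \eqref{var}, their variations
in $t\ge1$, summed over all classes of $z$, are $O(X^{-2\eta})$. The intervals
$[\frac{2y-1}3,\frac{2y}3]$ are disjoint, so
$$
\big\|\sT(P_mG_{n-1})^\flat-(\sL P_mG_{n-1})^\flat\big\|_1\ll X^{-2\eta}.
$$
Comparing sums over progressions with integrals, and then using \eqref{mix} for
$n-1$ and $n$, we also get
$$
\big\|(\sL P_mG_{n-1}-P_mG_n)^\flat\big\|_1
\le\|\sL P_mG_{n-1}-P_mG_n\|_1+O(X^{-2\eta})\ll\Lambda^{-A-1}.
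$$
Since $\mu_0=(P_mG_0)^\flat$, adding up these errors gives
$\|\mu_n-(P_mG_n)^\flat\|_1\ll\Lambda^{-A}$. Finally, \eqref{var} and the Chinese
remainder theorem show that the sum of $(P_mG_n)^\flat$ over any class modulo
$2^M$ is $2^{-M}\EE\int V_n\,dt+O(X^{-2\eta})$. There are at most $X^\eta$
classes, and the lemma follows. \bsq

For the far tail we need a cruder bound with no additive error. Call $x_n$ a
\emph{record} if $x_n\le x_k$ for all $k\le n$.

\begin{lemma}\label{le62}
Let $0\le n\le\gamma\Lambda$, and let $\sA$ be a union of residue classes modulo
$2^M$, of density $p$. The probability that $x_n$ is a record, with $x_n\ge2^M$
and $x_n\in\sA$, is $O(\Lambda^3p)$.
\end{lemma}

\paragraph{Proof.} If $x_n=y$ is a record, then $y\le X$, and \eqref{prod} gives
$e^{-n/y}\le x\Pi_n(x)/y\le1$. For each of the $n+1$ values of $\Pi_n(x)$ this
leaves at most $1+Xn/y$ integers $x\le X$. So this event has probability
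$O(\Lambda^2/y)$. The sum of $1/y$ over $y\in\sA\cap[2^M,X]$ is $O(p\Lambda)$. \bsq

\paragraph{Proof of Theorems~\ref{th21} and \ref{th22}.} Fix
$0<\kappa<\min(\eta,\frac1{100})$ with
$$
1-\kappa-\gamma(\gamma_0^{-1}+2\kappa)>\kappa\log4,
$$
and put $M=\lfloor\kappa\Lambda\rfloor$. Call $y$ \emph{regular} if
$|\log\Pi_k(y)+k/\gamma_0|\le\kappa M$ for all $k\le M$. By Hoeffding's
inequality, the irregular classes modulo $2^M$ have density $O(X^{-c})$. By
Lemma~\ref{le62}, after discarding an event of probability $O(X^{-c})$ we may
assume that $x\ge X^{1-\kappa}$, and that every record $x_n\ge4^M$ with $n\le N$
is regular.

The $M$ iterates following such a record are at least $2^M$. So by \eqref{prod},
\begin{equation}\label{block}
0\le\log x_{n+k}-\log x_n-\log\Pi_k(x_n)\le M2^{-M}\qquad(0\le k\le M).
\end{equation}
By regularity, the least of $x_n,\dots,x_{n+M}$ is some $x_{n+k}$ with $k\ge M/2$.
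It is a record, and $x_{n+k}\ge x_n\exp(-k(\gamma_0^{-1}+2\kappa))$. Start at
$n=0$ and repeat. By the choice of $\kappa$, the records so obtained stay above
$4^M$ up to time $N$. They divide $x_1,\dots,x_N$ into $O(1)$ blocks of length at
most $M$. In particular $x_k\ge2^M$ for all $k\le N$. Thus \eqref{block} holds
for every $n$ with $n+k\le N$. By \eqref{pert}, the base $B$ logarithms $\sY$ of
any block $x_{n+1},\dots,x_{n+L}$, with $L\le M$ and $n+L\le N$, satisfy
\begin{equation}\label{compare}
\Omega(\sY,\delta)\le\Omega\big(\tilde\sY_L(x_n),\delta+4M2^{-M}\big)+O(1).
\end{equation}

Let $t\ge1$. By Theorem~\ref{th51}(1), for each $L\le\min(M,N)$ the classes $y$
modulo $2^M$ with $\Omega(\tilde\sY_L(y),1)>C(E_N+t\sqrt N)$ have density
$O(e^{-t^2})$. We use this, with \eqref{compare} and subadditivity, in two ways.
We may cut $[1,N]$ into $O(1)$ blocks at fixed times and apply Lemma~\ref{le61}
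with $f=0$. Or we may cut it at the records found above and apply
Lemma~\ref{le62}, summing over all $n$ and $L$. With a larger constant $C$ we get
$$
\Prob\big[ND_N(x)>C(E_N+t\sqrt N)\big]
\ll\min\big(e^{-t^2}+\Lambda^{-10},\ \Lambda^5e^{-t^2}\big)+X^{-c}
\ll e^{-t^2/2}+X^{-c}.
$$
The event is empty unless $t^2\le N\le\gamma\Lambda$, so its probability is
$O(e^{-ct^2})$. Together with Lemma~\ref{le41}, this proves all the upper bounds
in the two theorems.

From now on let $U_N(k)$ and $\Delta$ refer to the sequence
$\sY=(\log_Bx_1,\dots,\log_Bx_N)$. For a real trigonometric polynomial $g$ of mean
zero and large $N$, apply Lemma~\ref{le61} with modulus $1$ and
$f(t)=g(\log_Bt)/\sqrt N$. This shows that the joint characteristic function of
any finite set of the $U_N(k)/\sqrt N$ differs by $o(1)$ from that for the walk.
So Lemma~\ref{le52} holds for $\sY$, in every base. By \eqref{Delta} we have
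$|U_N(1)|\le2\pi ND_N(x)$. Since $\psi_1\ne0$ for $B\ne3$, this proves
Theorem~\ref{th22}(3).

Finally let $N\to\infty$ with $E_N=o(\sqrt N)$. By Lemma~\ref{le41}, this covers
all $N$ in Theorem~\ref{th21}, and a set of logarithmic density one in
Theorem~\ref{th22}. Cut $[1,N]$ into $\lceil N/M\rceil=O(1)$ blocks of nearly equal
length. By \eqref{compare}, Lemma~\ref{le61} with $f=0$, and
Theorem~\ref{th51}(2), we have $\Omega(\sY,\delta_N)/\sqrt N\to0$ in probability
for every sequence $\delta_N\to0$. The continuous functions
$$
u\mapsto\sqrt N\int_u^{u+1/N}\Delta(u')\,du'
$$
therefore differ from $\Delta/\sqrt N$ by $o(1)$ in probability, uniformly in $u$.
They have mean zero and are asymptotically equicontinuous in probability, so their
laws are tight in $C(\RR/\ZZ)$. By \eqref{Delta} and the preceding paragraph, the
Fourier coefficients of any limit have the same joint law as those of \eqref{GB}.
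Hence \eqref{GB} represents a continuous function $G_B$, and this is the unique
limit in distribution. As $\sqrt ND_N(x)=\osc\Delta/\sqrt N$, we conclude that
$\sqrt ND_N(x)$ converges in distribution to $\osc G_B$. \bsq

\begin{thebibliography}{99}

\bibitem{Ba75}
A. Baker, {\it Transcendental Number Theory}, Cambridge Univ. Press, 1975.

\bibitem{BB}
I. Berkes and B. Borda, On the discrepancy of random subsequences of
$\{n\alpha\}$ II, arXiv:2010.07251.

\bibitem{Ch1}
G. V. Chudnovsky, Irrationality exponents of logarithmic numbers: Values,
quotients, and graded approximation, arXiv:2610.28079.

\bibitem{Ch2}
G. V. Chudnovsky, Linear forms in logarithms of rational numbers: an ineffective
measure with the best possible exponent, arXiv:2611.30820.

\bibitem{CC}
G. V. Chudnovsky and D. V. Chudnovsky, Linear forms in logarithms of algebraic
numbers and the rank of conjugate tuples, arXiv:2611.39117.

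\bibitem{Di77}
P. Diaconis, The distribution of leading digits and uniform distribution mod 1,
Ann. Probab. {\bf 5} (1977), 72--81.

\bibitem{HH80}
P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its Application},
Academic Press, 1980.

\bibitem{In}
M. Inselmann, An approximation of the Collatz map and a lower bound for its
average total stopping time, arXiv:2402.03276.

\bibitem{KM05}
A. V. Kontorovich and S. J. Miller, Benford's law, values of $L$-functions and the
$3x+1$ problem, Acta Arith. {\bf 120} (2005), 269--297.

\bibitem{KN74}
L. Kuipers and H. Niederreiter, {\it Uniform Distribution of Sequences},
Wiley, 1974.

\bibitem{La85}
J. C. Lagarias, The $3x+1$ problem and its generalizations,
Amer. Math. Monthly {\bf 92} (1985), 3--23.

\bibitem{LS06}
J. C. Lagarias and K. Soundararajan, Benford's law for the $3x+1$ function,
J. London Math. Soc. (2) {\bf 74} (2006), 289--303.

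\bibitem{LW92}
J. C. Lagarias and A. Weiss, The $3x+1$ problem: two stochastic models,
Ann. Appl. Probab. {\bf 2} (1992), 229--261.

\bibitem{LJZ}
J. Liu, K. Jiang and P. Zhang, Irrationality exponents of logarithms of positive
rational numbers, arXiv:2610.10192.

\bibitem{Mat}
H. Matsumura, {\it Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{OAI}
OpenAI, The irrationality exponent of $\pi$ is $2$, preprint, September 24, 2026,
{\tt github.com/openai/math}.

\bibitem{Ph86}
P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs,
Bull. Soc. Math. France {\bf 114} (1986), 355--383.

\bibitem{Tao22}
T. Tao, Almost all orbits of the Collatz map attain almost bounded values,
Forum Math. Pi {\bf 10} (2022), e12.

\end{thebibliography}
\end{document}
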